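\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\per}{per}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\ii{\mathrm{i}}
\def\U{\mathrm{U}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Correlations Between the Row and Column Parities of Latin Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each row and each column of a Latin square is a permutation, so it has
a sign. Choose $m\ge1$ rows and $m'\ge1$ columns, multiply their signs,
and let $S_n(m,m')$ be the sum of this product over all Latin squares
of order $n$. The Alon--Tarsi conjecture says that $S_n(n,n)\ne0$ for
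even $n$. We show that $S_n(m,m')=0$ whenever $m\ne m'$, and that
$S_n(m,m)$ is the Alon--Tarsi number $S_m(m,m)$ multiplied by an
explicit pairing of a determinant with a permanent. Both statements
persist when the cells outside the chosen lines are prescribed. The
pairing is positive when $n-m$ is fixed and $m$ is large and even.

As a consequence, the joint distribution of the row and column
parities is determined exactly by its two marginals and the
Alon--Tarsi numbers of orders up to $n$. We also find that the excess of
even over odd Latin squares is shared equally among half of the
$2^n$ patterns of column parities. For example, when $4$ divides $n$,
the Alon--Tarsi conjecture is equivalent to its restriction to squares
in which every column is even. We do not prove the conjecture for any
new order.
\end{abstract}

\section{Introduction}\label{s:intro}

This paper determines exactly how the parities of the rows of a Latin
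square are correlated with the parities of its columns. A \emph{Latin
square} of order $n$ is an $n\times n$ array $L=(L_{ij})$ in which every
row and every column is a permutation of $[n]=\{1,\dots,n\}$. Let
$\rho_i(L)\in\{\pm1\}$ be the sign of $j\mapsto L_{ij}$, and let
$\gamma_j(L)$ be the sign of $i\mapsto L_{ij}$. For $0\le m,m'\le n$ put
\[
\eps_{m,m'}(L)=\prod_{i\le m}\rho_i(L)\prod_{j\le m'}\gamma_j(L),
\qquad
S_n(m,m')=\sum_L\eps_{m,m'}(L),
\]
where the sum is over all Latin squares of order $n$. If $n\ge3$ then
any $m$ rows and $m'$ columns can be moved to the front by even
permutations, so the choice of lines does not affect the sum. The
numbers $S_n(m,m')$ are therefore the Fourier coefficients of the joint
distribution of the $2n$ signs. We call them \emph{mixed} if
$m,m'\ge1$.

The best known of these sums is the \emph{Alon--Tarsi number}
$\Delta_n=S_n(n,n)$. A Latin square is \emph{even} or \emph{odd}
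according as $\eps_{n,n}(L)$ is $1$ or $-1$, so $\Delta_n$ is the excess
of even squares over odd ones. Interchanging two rows shows that
$\Delta_n=0$ for odd $n\ge3$. Alon and Tarsi \cite{AT92} conjectured
that $\Delta_n\ne0$ for all even $n$. For each odd prime $p$, this was
proved for $n=p+1$ by Drisko \cite{Dri97} and for $n=p-1$ by Glynn
\cite{Gly10}. Equivalent statements in invariant theory were given by
Huang and Rota \cite{HR94} and by Kumar and Landsberg \cite{KL15}.
Stones and Wanless \cite{SW12} proposed a version for odd $n$, which
amounts to $S_n(n-1,n-1)\ne0$. Aharoni and Loebl \cite{AL15} showed that
it is equivalent to the original conjecture.

The distribution of the individual signs has mostly been studied
asymptotically. H\"aggkvist and Janssen \cite{HJ96} bounded the
proportion of squares whose rows are all even. Kwan, Petrova and Sawhney
\cite{KPS25} confirmed a conjecture of Cameron by showing that the
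number of odd rows of a random Latin square is approximately binomial,
and all-even squares are studied further in \cite{GKKP26}. By contrast,
we know of no exact result about the mixed sums with $(m,m')\ne(n,n)$,
apart from the work of Aharoni and Loebl and the cases where a
permutation of the lines reverses the sign. No such permutation exists
when $m$ and $m'$ are both even.

We need some notation to state our results. Let $Y=(y_{jk})$ be an
$r\times r$ matrix of variables, let $y^{\one}$ be the product of its
entries, and let $\partial$ be the matrix of operators
$\partial_{jk}=\partial/\partial y_{jk}$. For polynomials $f,g$ in $Y$,
write $\langle f,g\rangle$ for the value of $f(\partial)g$ at $Y=0$.
Define
\[
P(m,r)=\big\langle\, y^{\one}(\det Y)^m,\ (\per Y)^{m+r}\,\big\rangle ,
\]
where $\per$ is the permanent. The determinant and permanent of an empty
matrix are $1$, so $P(m,0)=1$.

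\begin{theorem}\label{t:main}
Let $1\le m,m'\le n$. Then
\[
S_n(m,m')=\begin{cases}
0&\text{if }m\ne m',\\
\Delta_m\,P(m,n-m)&\text{if }m=m'.
\end{cases}
\]
\end{theorem}

For instance, in every order $n\ge4$ the product of the signs of two
given rows and four given columns is $1$ for exactly half of all Latin
squares. The case $m=m'=n-1$ recovers the equivalence of Aharoni and
Loebl. Our second theorem extends that equivalence, for large $m$, from
$n-m=1$ to any fixed value of $n-m$.

\begin{theorem}\label{t:positive}
For each $r\ge0$ there is an $m_0$ such that $P(m,r)>0$ for all even
$m\ge m_0$. If $r\le2$ we may take $m_0=2$. Hence, for these $m$, the sum
$S_{m+r}(m,m)$ has the same sign as $\Delta_m$. In particular, it is
non-zero if $m\pm1$ is prime for either choice of sign.
\end{theorem}

These results have limits that should be stated at the outset. They
reduce every mixed sum to an Alon--Tarsi number, but they do not show
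that any new Alon--Tarsi number is non-zero. Nor do they evaluate the
one-sided sums $S_n(m,0)$ for $0<m<n$.

In \S\ref{s:genfun} we encode the signed completions of a partial Latin
square using anticommuting variables. In \S\ref{s:completions} we find a
linear symmetry of this encoding and deduce a refinement of
Theorem~\ref{t:main}. In \S\ref{s:factor} we study $P(m,r)$ and prove
Theorem~\ref{t:positive}. Consequences for the distribution of parities
are collected in \S\ref{s:distribution}.

\section{A generating function for signed completions}\label{s:genfun}

\subsection{Anticommuting variables}

We work with formal power series over $\mathbb Q$ in generators that are
declared \emph{even} or \emph{odd}. Even generators commute with
everything. Odd generators anticommute with each other and have square
zero. An element is even (respectively, odd) if each of its terms has an
even (respectively, odd) number of odd factors. Even elements are
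central.

Let $\mu$ be a product of distinct generators, taken in a fixed order.
The terms of a series $f$ that have degree exactly one in each of these
generators add up to $\mu g$, for a unique $g$ that does not involve
them. We write $[\mu]f=g$.

The next lemma is standard. See \cite{CSS13} for an account of this
calculus, including its use for representing $\det\partial$.

\begin{lemma}\label{l:grassmann}
Let $\theta,\eta$ be vectors of $k$ odd generators and $u,v$ be vectors
of $k$ even generators. Let $M$ be a $k\times k$ matrix of even elements
that do not involve $\theta,\eta,u,v$. Let $\alpha,\beta$ be vectors of
odd elements that do not involve $\theta,\eta$. Then
\begin{itemize}
\item[(i)] $[\theta_1\eta_1\cdots\theta_k\eta_k]\exp(\theta^TM\eta)=\det M$;
\item[(ii)] $[u_1\cdots u_kv_1\cdots v_k]\exp(u^TMv)=\per M$;
\item[(iii)] $[\theta_1\eta_1\cdots\theta_k\eta_k]
\exp\big((\theta+\alpha)^T(\eta+\beta)\big)=1$;
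\item[(iv)] for $g\in\mathrm{GL}_k(\mathbb Q)$, the substitution
$\theta\mapsto g\theta$ multiplies $\theta_1\cdots\theta_k$ by $\det g$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the relevant terms are
$\prod_i\theta_iM_{i\pi(i)}\eta_{\pi(i)}$ for permutations $\pi$ of $[k]$.
Restoring the order of the $\eta_j$ introduces the sign of $\pi$. Part
(ii) is the same without the signs. In (iii), the exponential equals
$\prod_i\big(1+(\theta_i+\alpha_i)(\eta_i+\beta_i)\big)$, and only the
$i$-th factor involves $\theta_i$ or $\eta_i$. Part (iv) is the
definition of the determinant by exterior powers.
\end{proof}

\subsection{Corners and their completions}

Fix $n$ and $1\le m,m'\le n$. We say that a cell $(i,j)$ is \emph{free}
if $i\le m$ or $j\le m'$.

\begin{definition}
A \emph{corner} is a filling $Q$ of the cells that are not free by
symbols from $[n]$, with no symbol repeated in a row or column. For
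$s\in[n]$, let $R_s$ be the set of $i>m$ such that $Q$ has no $s$ in row
$i$. Let $C_s$ be the set of $j>m'$ such that $Q$ has no $s$ in column
$j$. Define
\[
S_Q=\sum_{L\supseteq Q}\eps_{m,m'}(L),
\]
where the sum is over the Latin squares of order $n$ that agree with $Q$.
\end{definition}

If $m=n$ or $m'=n$ then the only corner is the empty one. In all cases,
$S_n(m,m')=\sum_QS_Q$.

Given a corner $Q$, we introduce the following generators.
\begin{itemize}
\item For $s\in[n]$ and $i\in[m]\cup R_s$, a generator $p_{is}$, which is
odd if and only if $i\le m$.
\item For $s\in[n]$ and $j\in[m']\cup C_s$, a generator $q_{js}$, which
is odd if and only if $j\le m'$.
\item For each free cell $(i,j)$, a generator $z_{ij}$, which is even if
and only if $i\le m$ and $j\le m'$.
\end{itemize}
Let $\Omega=\sum p_{is}z_{ij}q_{js}$, where the sum is over all triples
$(i,j,s)$ for which the three generators exist. Every term of $\Omega$ is
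even.

It will help to have $\Omega$ in matrix form. Let $X$, $A$ and $B$ be the
blocks of $(z_{ij})$ given, respectively, by
\[
i\le m,\ j\le m';\qquad i\le m,\ j>m';\qquad i>m,\ j\le m'.
\]
Thus $X$ has even entries, while $A$ and $B$ have odd entries. Put
$\xi_s=(p_{is})_{i\le m}$ and $\zeta_s=(q_{js})_{j\le m'}$. Also put
$u_s=(p_{is})_{i>m}$ and $v_s=(q_{js})_{j>m'}$, where a generator that
does not exist is read as $0$. Then
\begin{equation}\label{e:omega}
\Omega=\sum_{s=1}^n\big(\xi_s^TX\zeta_s+\xi_s^TAv_s+u_s^TB\zeta_s\big).
\end{equation}

Let $\mu$ be the product of all the $p_{is}$ and $q_{js}$, and let $\nu$
be the product of all the entries of $A$ and $B$. The factors may be
taken in any fixed order, except that when $m=m'$ we insist that the odd
factors are grouped as
\[
\prod_{s=1}^n\prod_{i\le m}(p_{is}q_{is})\ \text{ in }\mu
\qquad\text{and}\qquad
\prod_{i\le m<j}(z_{ij}z_{ji})\ \text{ in }\nu .
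\]
Define $F_Q(X)=[\mu\nu]\exp\Omega$. This is a polynomial in the entries
of $X$, since each term of $\Omega$ uses one of the finitely many
$p_{is}$. We write $x^{\one}$ for the product of the entries of $X$.

\begin{lemma}\label{l:encode}
We have $S_Q=\delta\,[x^{\one}]F_Q(X)$ for some $\delta\in\{\pm1\}$. If
$m=m'$ then $\delta=(-1)^{\binom m2}$.
\end{lemma}

\begin{proof}
A term of $\exp\Omega$ that has degree one in every $z_{ij}$ assigns a
symbol to each free cell. It has degree one in every $p_{is}$ and
$q_{js}$ precisely when this assignment completes $Q$ to a Latin square
$L$. The term is then
\[
T(L)=\prod_{(i,j)\text{ free}}P_{ij}\,z_{ij}\,P'_{ij},
\qquad\text{where }P_{ij}=p_{iL_{ij}}\text{ and }P'_{ij}=q_{jL_{ij}}.
\]
Rearrange the factors so that the odd $P_{ij}$ are grouped by row, in
order of $j$, and the odd $P'_{ij}$ are grouped by column, in order of
$i$. The parities of the factors depend only on their cells, so the sign
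introduced does not depend on $L$. All cells in the first $m$ rows and
first $m'$ columns are free. Hence, for $i\le m$ and $j\le m'$,
\begin{equation}\label{e:lines}
P_{i1}\cdots P_{in}=\rho_i(L)\,p_{i1}\cdots p_{in},\qquad
P'_{1j}\cdots P'_{nj}=\gamma_j(L)\,q_{j1}\cdots q_{jn}.
\end{equation}
Thus $T(L)=\delta\,\eps_{m,m'}(L)\,\mu\nu x^{\one}$, where $\delta$ is
independent of $L$. This proves the first claim.

Now suppose that $m=m'$, and ignore the even generators. By
\eqref{e:lines},
\[
\prod_{i\le m}\prod_{j=1}^n(P_{ij}P'_{ji})=\eps_{m,m}(L)\,\mu .
\]
We compare this product with $T(L)$ by pairing the cell $(i,j)$ with
$(j,i)$. A diagonal cell contributes $P_{ii}P'_{ii}$ to both. If
$i\le m<j$ then the two cells contribute
\[
P_{ij}z_{ij}\,z_{ji}P'_{ji}=(P_{ij}P'_{ji})(z_{ij}z_{ji})
\]
to $T(L)$. If $i<j\le m$ then they contribute
\[
(P_{ij}P'_{ij})(P_{ji}P'_{ji})=-(P_{ij}P'_{ji})(P_{ji}P'_{ij}).
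\]
There are $\binom m2$ pairs of the last kind, which gives the value of
$\delta$.
\end{proof}

\section{Evaluating the mixed sums}\label{s:completions}

The set of Latin squares admits only permutations of its rows. The
generating function admits arbitrary linear combinations of the first
$m$ rows, and both parts of Theorem~\ref{t:main} come from this larger
symmetry.

\begin{lemma}\label{l:symmetry}
For all $g\in\mathrm{GL}_m(\mathbb Q)$ we have
$F_Q(gX)=(\det g)^{m'}F_Q(X)$.
\end{lemma}

\begin{proof}
By \eqref{e:omega}, $\Omega$ is unchanged by the simultaneous
substitutions
\[
X\mapsto gX,\qquad A\mapsto gA,\qquad
\xi_s\mapsto(g^T)^{-1}\xi_s\quad(s\in[n]).
\]
They preserve the total degree in each $\xi_s$ and in each column of
$A$. Hence they fix the component $\mu\nu F_Q(X)$ of $\exp\Omega$. By
Lemma~\ref{l:grassmann}(iv), each of the $n$ vectors $\xi_s$ multiplies
$\mu$ by $(\det g)^{-1}$, and each of the $n-m'$ columns of $A$
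multiplies $\nu$ by $\det g$. Therefore $(\det g)^{-m'}F_Q(gX)=F_Q(X)$.
\end{proof}

For the rest of this section, whenever $m=m'$ we put $r=n-m$ and index
the rows and columns of $Y$ by $\{m+1,\dots,n\}$. If the symbol $s$
occurs $t$ times in $Q$ then $|R_s|=|C_s|=r-t$. So we may define
\[
f_Q(Y)=\prod_{s=1}^n\per Y[R_s,C_s],
\]
where $Y[R,C]$ is the submatrix with rows $R$ and columns $C$.

\begin{lemma}\label{l:identity}
If $m=m'$ then $F_Q(I)=\big\langle(\det Y)^m,f_Q\big\rangle$, where $I$ is
the identity matrix.
\end{lemma}

\begin{proof}
When $X=I$, the $s$-th summand in \eqref{e:omega} equals
\[
(\xi_s^T+u_s^TB)(\zeta_s+Av_s)-u_s^TBAv_s .
\]
For each $s$, we first extract the odd generators $\xi_s,\zeta_s$ using
Lemma~\ref{l:grassmann}(iii). We then extract the even generators
$u_s,v_s$ using Lemma~\ref{l:grassmann}(ii). This gives
\[
[\mu]\exp\Omega=\prod_{s=1}^n\per(-BA)[R_s,C_s]=f_Q(-BA).
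\]
The entries of $-BA$ are even, and they are given by
$(-BA)_{jk}=\sum_{i\le m}z_{ik}z_{ji}$. So Taylor's formula applies, and
\[
f_Q(-BA)=\prod_{i\le m}\exp\Big(\sum_{j,k>m}z_{ik}\,\partial_{jk}\,z_{ji}\Big)
f_Q(Y)\,\bigg|_{Y=0}.
\]
The operators $\partial_{jk}$ commute with each other. By
Lemma~\ref{l:grassmann}(i), the coefficient of $\prod_{j>m}(z_{ij}z_{ji})$
in the $i$-th factor is $\det\partial$. Hence $[\nu]f_Q(-BA)$ is the
value of $(\det\partial)^mf_Q$ at $Y=0$.
\end{proof}

We can now evaluate the signed number of completions of any corner.

\begin{theorem}\label{t:corner}
Let $1\le m,m'\le n$ and let $Q$ be a corner.
\begin{itemize}
\item[(i)] If $m\ne m'$ then $S_Q=0$.
\item[(ii)] If $m=m'$ then $S_Q=\Delta_m\big\langle(\det Y)^m,f_Q\big\rangle$.
\end{itemize}
\end{theorem}

\begin{proof}
For (i), we may assume that $m>m'$, by transposing if necessary. The
columns of any rational $m\times m'$ matrix $X$ span a proper subspace of
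$\mathbb Q^m$. So there is a $g$ with $gX=X$ and $\det g=2$.
Lemma~\ref{l:symmetry} gives $F_Q(X)=2^{m'}F_Q(X)$. As $m'\ge1$, the
polynomial $F_Q$ is zero, and $S_Q=0$ by Lemma~\ref{l:encode}.

For (ii), Lemma~\ref{l:symmetry} shows that $F_Q(X)=(\det X)^mF_Q(I)$ for
all invertible $X$, and hence as polynomials. By Lemmas~\ref{l:encode}
and~\ref{l:identity},
\begin{equation}\label{e:almost}
S_Q=(-1)^{\binom m2}\Big([x^{\one}](\det X)^m\Big)
\big\langle(\det Y)^m,f_Q\big\rangle .
\end{equation}
Applying \eqref{e:almost} to the empty corner in order $m$, where the
last factor is $1$, gives the well-known formula
\begin{equation}\label{e:detpower}
\Delta_m=(-1)^{\binom m2}[x^{\one}](\det X)^m .
\end{equation}
Substituting \eqref{e:detpower} into \eqref{e:almost} proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We sum Theorem~\ref{t:corner} over all corners. The case $m\ne m'$ is
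immediate, so suppose that $m=m'$. Apply the operator
$\partial^{\one}=\prod_{j,k}\partial_{jk}$ to $(\per Y)^n$ using the
product rule. There is one term for each way to assign the $r^2$ cells
to the $n$ factors. A term vanishes if some factor receives two cells in
the same row or column. Otherwise the assignment is a corner $Q$, and the
term is $f_Q$. Hence $\sum_Qf_Q=\partial^{\one}(\per Y)^n$, and
\begin{equation}\label{e:P}
\sum_Q\big\langle(\det Y)^m,f_Q\big\rangle
=\big\langle(\det Y)^m,\partial^{\one}(\per Y)^n\big\rangle=P(m,r).
\end{equation}
The result follows.
\end{proof}

\section{When is the second factor non-zero?}\label{s:factor}

If $m$ is odd and $r\ge2$ then $P(m,r)=0$. Indeed, interchanging two rows
of $Y$ negates $(\det Y)^m$, but preserves $y^{\one}$, $\per Y$ and the
pairing. So the interesting case is that of even $m$. Throughout this
section, $n=m+r$.

\subsection{Small values of $r$}

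\begin{lemma}\label{l:small}
We have $P(m,1)=(m+1)!$. If $m$ is even then
$P(m,2)=m!\,(m+2)!\,(m+2)/2$.
\end{lemma}

\begin{proof}
For $r=1$, the pairing is $\langle y^{m+1},y^{m+1}\rangle=(m+1)!$. For
$r=2$, write $\det Y=a-b$, where $a$ and $b$ are the products of the
entries on the two diagonals. Then $\per Y=a+b$ and $y^{\one}=ab$.
Distinct monomials are orthogonal, and
$\langle a^jb^k,a^jb^k\rangle=(j!\,k!)^2$. Hence
\begin{align*}
P(m,2)&=\sum_{k=0}^m(-1)^k\binom mk\binom{m+2}{k+1}
\big((k+1)!\,(m+1-k)!\big)^2\\
&=m!\,(m+2)!\sum_{k=0}^m(-1)^k(k+1)(m+1-k).
\end{align*}
The last sum is the coefficient of $t^m$ in
$(1+t)^{-2}(1-t)^{-2}=(1-t^2)^{-2}$, which is $m/2+1$.
\end{proof}

\subsection{Fixed $r$ and large $m$}

For general $r$ we write the pairing as an integral over the unitary
group $\U(r)$, with its Haar probability measure. Integrals of this kind
were brought to bear on the Alon--Tarsi conjecture by Kumar and Landsberg
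\cite{KL15}. Let $D(m,r)=\langle(\det Y)^m,(\det Y)^m\rangle$, which is
positive because distinct monomials are orthogonal and have positive
norm.

\begin{lemma}\label{l:integral}
If $f$ is a homogeneous polynomial in $Y$ of degree $mr$ then
\[
\big\langle(\det Y)^m,f\big\rangle=D(m,r)\int_{\U(r)}f(U)(\det U)^{-m}\,dU .
\]
\end{lemma}

\begin{proof}
Let $\tilde f(Y)=\int f(UY)(\det U)^{-m}\,dU$. By the chain rule,
\[
\big\langle(\det Y)^m,f(UY)\big\rangle
=(\det U)^m\big\langle(\det Y)^m,f\big\rangle .
\]
So $f$ and $\tilde f$ have the same pairing with $(\det Y)^m$. By
invariance of the measure, $\tilde f(Y)=\tilde f(I)(\det Y)^m$ for all
unitary $Y$. A polynomial that vanishes on $\U(r)$ is zero, so this
identity holds for all $Y$. The claim follows.
\end{proof}

We also use an inequality of Marcus and Newman \cite{MN62}. If $U$ is
unitary then $|\per U|\le1$, with equality only if $U$ is
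\emph{monomial}, meaning that it has one non-zero entry in each row and
column.

\begin{theorem}\label{t:asymptotic}
For each $r\ge2$ there is a constant $c_r>0$ such that
\[
P(m,r)=(c_r+o(1))\,n^r\,D(m,r)
\]
as $m\to\infty$ through even values.
\end{theorem}

\begin{proof}
Let $g=\partial^{\one}(\per Y)^n$ and $G(U)=g(U)(\det U)^{-m}$. By
\eqref{e:P} and Lemma~\ref{l:integral}, it suffices to show that
$\int G\,dU=(c_r+o(1))n^r$. We index $Y$ by $[r]$, and all implied
constants depend only on $r$. For a set $K$ of cells, let
$\partial^K=\prod_{(j,k)\in K}\partial_{jk}$. The chain rule gives
\begin{equation}\label{e:partitions}
g=\sum_{\mathcal K}n(n-1)\cdots(n-|\mathcal K|+1)\,
(\per Y)^{n-|\mathcal K|}\prod_{K\in\mathcal K}\partial^K\per Y,
\end{equation}
where $\mathcal K$ runs over the partitions of the $r^2$ cells into
non-empty blocks.

We first localise the integral. Let $\mathcal M$ be the compact group of
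monomial unitary matrices. The polynomial $g$ has degree $m$ in each row
and is invariant under row permutations. Since $m$ is even, it follows
that $G(MU)=G(U)$ for all $M\in\mathcal M$.

Let $H$ range over the Hermitian matrices with zero diagonal, and put
$|H|^2=\sum_{j<k}|H_{jk}|^2$. The matrices $\ii H$ form a complement to
the Lie algebra of $\mathcal M$. So, for small $\eta>0$, the map
$(M,H)\mapsto Me^{\ii H}$ with $|H|<\eta$ is a diffeomorphism onto an
open neighbourhood of $\mathcal M$. In these coordinates the Haar measure
is $w(H)\,dM\,dH$, where $w$ is continuous and positive. Outside the
neighbourhood, $|\per U|$ is at most a constant less than $1$. By
\eqref{e:partitions}, that region makes an exponentially small
contribution. Also $\det e^{\ii H}=1$, so it remains to estimate
\begin{equation}\label{e:local}
\int_{|H|<\eta}g(e^{\ii H})\,w(H)\,dH .
\end{equation}

Put $U=e^{\ii H}=I+\ii H-\frac12H^2+O(|H|^3)$. In $\per U$, the product
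of the diagonal entries is $1-|H|^2+O(|H|^3)$. The transpositions
contribute $-|H|^2+O(|H|^3)$, and all other permutations contribute
$O(|H|^3)$. Hence
\begin{equation}\label{e:perexp}
\per U=1-2|H|^2+O(|H|^3).
\end{equation}
We choose $\eta$ small enough that $|\per U|\le e^{-|H|^2}$ for
$|H|<\eta$, and substitute $H=h/\sqrt n$.

Give each diagonal cell weight $1$ and each other cell weight $\frac12$.
The total weight is $(r^2+r)/2$. For a block $K$ of weight $\omega$,
consider the quantity $n^{1-\omega}\,\partial^K\per U$. We claim that it
is $O(1+|h|)$, and that for fixed $h$ its limit as $n\to\infty$ is
\[
\begin{cases}
1&\text{if }K=\{(j,j)\},\\
\ii h_{kj}&\text{if }K=\{(j,k)\}\text{ with }j\ne k,\\
1&\text{if }K=\{(j,k),(k,j)\}\text{ with }j\ne k,\\
0&\text{otherwise.}
\end{cases}
\]
In the first and third cases, $\omega=1$ and $\partial^K\per U=1+O(|H|)$.
In the second case, $\omega=\frac12$ and
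$\partial^K\per U=\ii H_{kj}+O(|H|^2)$. Any other block of weight $1$
consists of two off-diagonal cells that are not transposes of each
other. Then $\partial^K\per$ vanishes at $I$, so it is $O(|H|)$ at $U$.
Every remaining block has $\omega\ge\frac32$, and $\partial^K\per U$ is
bounded. This proves the claim.

Therefore, the only partitions that survive in the limit are those in
which each diagonal cell is a block, and each pair $\{(j,k),(k,j)\}$
with $j<k$ is either one block or two. By \eqref{e:partitions} and
\eqref{e:perexp},
\[
n^{-(r^2+r)/2}\,g(e^{\ii h/\sqrt n})\longrightarrow
\prod_{j<k}\big(1-|h_{jk}|^2\big)e^{-2|h_{jk}|^2}.
\]
For $n\ge2r^2$ and $|h|<\eta\sqrt n$, the left side is
$O\big((1+|h|)^{r^2}e^{-|h|^2/2}\big)$. So we may use dominated
convergence. The substitution has Jacobian $n^{-r(r-1)/2}$, and
\[
\int_{\mathbb C}(1-|z|^2)e^{-2|z|^2}\,d^2z
=\pi\int_0^\infty(1-t)e^{-2t}\,dt=\frac\pi4 .
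\]
Hence \eqref{e:local} equals
$\big(w(0)(\pi/4)^{r(r-1)/2}+o(1)\big)n^r$, as required.
\end{proof}

Theorem~\ref{t:positive} follows from Theorem~\ref{t:main},
Lemma~\ref{l:small} and Theorem~\ref{t:asymptotic}, together with the
theorems of Drisko and Glynn quoted in \S\ref{s:intro}.

\section{The distribution of parities}\label{s:distribution}

Let $n\ge3$ and let $\ell_n$ be the number of Latin squares of order $n$.
For $v,w\in\{\pm1\}^n$, let $N(v,w)$ be the number of these squares that
have $\rho_i=v_i$ and $\gamma_j=w_j$ for all $i$ and $j$. Put
$N(v)=\sum_wN(v,w)$. By transposition, $N(w)$ is also the number of
squares with column signs $w$. We write $e_m$ for the elementary
symmetric polynomial of degree $m$.

\begin{corollary}\label{c:joint}
For $n\ge3$ and all $v,w\in\{\pm1\}^n$,
\[
N(v,w)=\frac{N(v)+N(w)}{2^n}-\frac{\ell_n}{4^n}
+\frac1{4^n}\sum_{\substack{2\le m\le n\\ m\text{ even}}}
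\Delta_m\,P(m,n-m)\,e_m(v)\,e_m(w).
\]
\end{corollary}

\begin{proof}
Expanding the product $\prod_i(1+v_i\rho_i)\prod_j(1+w_j\gamma_j)$ and
summing over all Latin squares gives
\[
4^nN(v,w)=\sum_{m,m'=0}^nS_n(m,m')\,e_m(v)\,e_{m'}(w).
\]
The terms with $m'=0$ add up to $2^nN(v)$, and those with $m=0$ add up to
$2^nN(w)$. The term with $m=m'=0$ is $\ell_n$, and has been counted twice.
Theorem~\ref{t:main} evaluates the other terms. Those with $m=m'$ odd
vanish, since $P(1,n-1)=0$ and $\Delta_m=0$ for odd $m\ge3$.
\end{proof}

As an illustration, take $n=4$. There are $144$ squares that arise from
the Klein group by permuting rows, columns and symbols. In these, all
rows have the same sign, as do all columns. The other $432$ squares have
two odd rows and two odd columns. A direct count gives
\[
S_4(2,4)=144-\tfrac13\cdot432=0,\qquad
S_4(2,2)=144+\tfrac19\cdot432=192 .
\]
These values agree with Theorem~\ref{t:main}, since $\Delta_2=2$ and
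$P(2,2)=96$.

Next we show that the Alon--Tarsi number can be read off from a single
pattern of column parities.

\begin{corollary}\label{c:pattern}
Let $n\ge4$ be even and let $w\in\{\pm1\}^n$. Among the Latin squares
with column signs $w$, the number of even squares minus the number of
odd squares is
\[
\begin{cases}
2^{1-n}\Delta_n&\text{if }w_1\cdots w_n=(-1)^{n/2},\\
0&\text{otherwise.}
\end{cases}
\]
\end{corollary}

\begin{proof}
The difference in question is
\[
e_n(w)\sum_L\eps_{n,0}(L)\prod_{j=1}^n\frac{1+w_j\gamma_j(L)}2
=\frac{e_n(w)}{2^n}\sum_{m'=0}^nS_n(n,m')\,e_{m'}(w).
\]
By Theorem~\ref{t:main}, only the terms with $m'\in\{0,n\}$ survive.
Viewing the $n$ rows of a Latin square as permutation matrices that add
up to the all-ones matrix, we see that $S_n(n,0)=[x^{\one}](\det X)^n$.
By \eqref{e:detpower}, this equals $(-1)^{n/2}\Delta_n$. So the
difference is $2^{-n}\Delta_n\big((-1)^{n/2}e_n(w)+1\big)$.
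\end{proof}

In particular, if $4$ divides $n$ then the Alon--Tarsi conjecture holds
in order $n$ if and only if it holds among the squares whose columns are
all even.

Finally, we explain how the case $r=1$ relates to earlier work. A Latin
square is \emph{reduced} if its first row and first column are in natural
order. For odd $n\ge3$, consider the product of the signs of all lines
other than the first row and first column. It is unchanged by permuting
the symbols, or by permuting the last $n-1$ rows. These operations act
freely, and each orbit contains exactly one reduced square. So the excess
of even over odd reduced squares is
\[
\frac{S_n(n-1,n-1)}{n!\,(n-1)!}=\frac{\Delta_{n-1}}{(n-1)!},
\]
by Theorem~\ref{t:main} and Lemma~\ref{l:small}. This gives the
equivalence between the conjectures of Alon--Tarsi and Stones--Wanless
that was proved in \cite{AL15}.

\section{Concluding remarks}

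We have seen that the rows and columns of a random Latin square are
correlated in a very restricted way. The product of the signs of $m\ge1$
rows and $m'\ge1$ columns can only be biased if $m=m'$
(Theorem~\ref{t:main}). The bias is then a multiple of $\Delta_m$,
whatever the order of the square, and even after conditioning on all
cells outside those lines (Theorem~\ref{t:corner}). Thus a counterexample
to the Alon--Tarsi conjecture in order $m$ would force an exact
cancellation in every order $n\ge m$.

Two questions remain open. The first is whether $P(m,r)\ne0$ for all even
$m\ge2$ and all $r$. We proved this for $r\le2$, and for $m$ large in
terms of $r$ (Theorem~\ref{t:positive}). An affirmative answer would mean
that a mixed sum $S_n(m,m)$ with $m$ even vanishes only if $\Delta_m$
does. The second question concerns the sums $S_n(m,0)$, which determine
the marginal $N(v)$ in Corollary~\ref{c:joint}. Our method gives no
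information about them, because the exponent of $\det g$ in
Lemma~\ref{l:symmetry} would be zero. They are unlikely to be easy. For
odd $n$, the statement $S_n(n-1,0)\ne0$ is a form of Zappa's extension of
the Alon--Tarsi conjecture (see \cite{Zap97,Kot12}).

\end{document}
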